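\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[A short proof of ergodicity for stochastic $p$-Laplace equations]{A short proof of ergodicity and local limits for stochastic singular $p$-Laplace equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
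A short proof is given of the results of [Gess, T\"olle; SIAM J. Math. Anal., 2016]: in every dimension and for every $p\in[1,2)$, the stochastic local and nonlocal $p$-Laplace equations have unique invariant measures, and the nonlocal measures converge to the local one when the kernel is rescaled. One Lyapunov function and one coupling estimate show that the laws of the solution form a Cauchy family. Neither tightness nor an abstract ergodic criterion is used. The argument also yields convergence to equilibrium from every initial condition, and the local limit in the quadratic Wasserstein distance on $L^2$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the long-time behavior of the stochastic nonlocal $p$-Laplace equation
\begin{equation}\label{eq:NL}
dX_t\in\Big(\int_\mcO J(\cdot-\xi)|X_t(\xi)-X_t(\cdot)|^{p-2}(X_t(\xi)-X_t(\cdot))\,d\xi\Big)dt+B\,dW_t
\end{equation}
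and of its local counterpart
\begin{equation}\label{eq:L}
dX_t\in\div\big(|\nabla X_t|^{p-2}\nabla X_t\big)\,dt+B\,dW_t
\end{equation}
in the singular range $p\in[1,2)$. Both are posed on a bounded domain $\mcO\subseteq\R^d$ with homogeneous Neumann conditions. The state space is $H=L^2_{\mathrm{av}}(\mcO)$, the square integrable functions of mean zero, and the noise may be degenerate.

Gess and T\"olle \cite[Theorems 2.1, 3.1, 5.1]{GT} proved that each equation has exactly one invariant probability measure, and that for $p\in(1,2)$ the measure of \eqref{eq:NL} converges to that of \eqref{eq:L}, weakly$^*$ on $L^p$, as $J$ is rescaled. Their uniqueness result for $p=1$ answered a question from \cite{BDPR}. The obstacle is that the energy does not control the $L^2$ norm, either for \eqref{eq:NL} or, in high dimension, for \eqref{eq:L}. The earlier works \cite{LT,GT14} restrict the dimension, as do the later quantitative results of \cite{SST,BT}. We know of no proof other than \cite{GT} that covers all $d$ and $p$; see \cite{BT} for a recent review.

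The proof in \cite{GT} starts from a cascade of $L^m$ estimates, derived for each equation by It\^o's formula and several layers of regularization. It then invokes the lower bound criterion of Komorowski, Peszat and Szarek \cite{KPS}. The local limit needs a second argument, based on weak convergence of solutions, asymptotic tightness and the interplay of two topologies.

We prove the three theorems by one argument. Let $S_t$ be the flow without noise and
\[
V(u):=\int_\mcO(\cosh(\alpha u)-1)\,d\xi .
\]
Along $S_t$ the functional $V$ decays exponentially, at a rate of order $\alpha^{2-p}$. The noise makes $\E\int\cosh(\alpha u)\,d\xi$ grow at a rate of order $\alpha^2$ at most. For small $\alpha$ the decay wins and $\E V(X_t)$ stays bounded. Moreover, two solutions never move apart, and a long interval of small noise brings them together. Decomposing according to the last such interval gives
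\begin{equation}\label{eq:key}
\E\|X_t^x-X_t^0\|^2\le\rho(t)(1+V(x)),\qquad\lim_{t\to\infty}\rho(t)=0.
\end{equation}
Hence the laws of $X^0_t$ are Cauchy, and their limit attracts every solution. Since $\rho$ is uniform under rescaling of $J$, the local limit reduces to convergence at a fixed time.

We carry out the estimates on the splitting scheme that alternates $S_h$ with increments of the noise. There the Lyapunov estimate only needs the moment generating function of a real Gaussian variable, and convergence at a fixed time is a deterministic statement.

Some conclusions are stronger than in \cite{GT}. The laws converge without time averaging and from every $x\in H$. The local limit holds in the Wasserstein distance $\mathcal W_2$ on $L^2$ and includes $p=1$. For \eqref{eq:L} the noise needs $H^1$ rather than $H^3$ regularity. We do not obtain an explicit rate of mixing.

Besides textbook facts, we use the well-posedness theorems of \cite{GT16}, which define the solutions in question, and three classical deterministic results: Poincar\'e's inequality, the existence of gradient flows \cite{B73}, and their stability under Mosco convergence \cite{A,BP}. No result of \cite{GT} is used.

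Several of the ideas have a history. Testing with nonlinear functions of the solution to make up for the missing Sobolev embedding is the central idea of \cite{GT}, and exponential Lyapunov functions are standard for Markov chains \cite{MT}. Comparison with the deterministic flow under small noise is used in \cite{ESR,GT14,GT}. Combining it with a contraction property is familiar from stochastic Hamilton--Jacobi equations and conservation laws \cite{DS,DV}. The Cauchy argument is that of the dissipativity method \cite{DPZ}. For splitting schemes and for pathwise dependence on the noise see \cite{BGR,R}. Sources of individual inequalities are given where they occur.

\subsection{Structure of the paper}
Section \ref{sec:erg} establishes ergodicity for \eqref{eq:NL} and \eqref{eq:L} simultaneously. The local limit is taken for solutions in Section \ref{sec:sol} and for invariant measures in Section \ref{sec:meas}. Appendix \ref{sec:not} fixes the notation and recalls the notion of solution.

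\section{Ergodicity for stochastic nonlocal and local \texorpdfstring{$p$}{p}-Laplace equations}\label{sec:erg}

Let $p\in[1,2)$ and let $\mcO\subseteq\R^d$ be a bounded smooth domain. Both equations have the form
\begin{equation}\label{eq:spde}
dX_t\in-\partial\vp(X_t)\,dt+B\,dW_t,\qquad X_0=x\in H,
\end{equation}
where $\partial\vp$ is the subdifferential in $L^2$. The energy $\vp$ and an auxiliary space $U$ are as follows.
\begin{itemize}
\item \emph{Nonlocal case.} The kernel $J\ge0$ is continuous, radial and compactly supported, with $J(0)>0$. We set $U:=L^2$ and
\[
\vp(u):=\frac1{2p}\int_\mcO\int_\mcO J(\xi-\zeta)|u(\xi)-u(\zeta)|^p\,d\xi\,d\zeta .
\]
\item \emph{Local case.} The domain is convex, $U:=H^1$, and $\vp(u):=\frac1p\int_\mcO|\nabla u|^p\,d\xi$. This means the total variation if $p=1$, and $+\infty$ outside $W^{1,p}$, respectively $BV$.
\end{itemize}
Here $W$ is a cylindrical Wiener process on $H$. We assume that $B\in L_2(H,U\cap H)$ and that, for some orthonormal basis $(e_k)$ of $H$,
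\begin{equation}\label{eq:noise}
\sigma^2:=\sum_{k}\|Be_k\|_\infty^2<\infty .
\end{equation}
Thus $w_t:=BW_t$ has continuous paths in $U\cap H$.

In both cases $\vp$ is convex and lower semicontinuous on $L^2$, and $\vp^{1/p}$ is a $[0,\infty]$-valued seminorm that vanishes on constants. There is a constant $K$ such that
\begin{equation}\label{eq:K}
\begin{aligned}
\int_\mcO\int_\mcO|u(\xi)-u(\zeta)|^p\,d\xi\,d\zeta&\le K\vp(u)&&\text{for }u\in L^2,\\
\vp(u)&\le K\|u\|_U^p&&\text{for }u\in U.
\end{aligned}
\end{equation}
The first bound is Poincar\'e's inequality (see \cite[Proposition 6.19]{AMRT} for the nonlocal case). The second follows from H\"older's inequality.

By \cite[Theorems 3.1 and 4.1]{GT16}, equation \eqref{eq:spde} has a unique solution $X^x$ in the sense of stochastic variational inequalities (SVI). Put $P_tF(x):=\E F(X_t^x)$. The following theorem contains \cite[Theorems 2.1 and 3.1]{GT}.

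\begin{thm}\label{thm:erg}
In both cases $P_t$ has exactly one invariant probability measure $\mu$, and
\[
\lim_{t\to\infty}\mcW_2(P_t^*\delta_x,\mu)=0\qquad\text{for every }x\in H.
\]
In particular, the basin of attraction $\mcT(\mu)$ is all of $H$. Moreover,
\[
0\in\supp\mu\qquad\text{and}\qquad\int_H\vp\,d\mu\le\tfrac12\|B\|_{L_2(H)}^2 .
\]
\end{thm}

For the rest of the section we fix $\alpha>0$ so small that
\begin{equation}\label{eq:alpha}
\alpha^2\sigma^2\le\lambda:=\frac{|\mcO|}{8K}\,\alpha^{2-p},
\end{equation}
and set $V(u):=\int_\mcO(\cosh(\alpha u)-1)\,d\xi$. Then $V:H\to[0,\infty]$ is lower semicontinuous and $\|u\|^2\le2\alpha^{-2}V(u)$.

\subsection{Decay of the deterministic flow}
We recall the following from \cite[Chapter III]{B73}. For $x\in L^2$ there is a unique continuous curve $u_t=S_tx$ in $L^2$, locally Lipschitz on $(0,\infty)$, with $u_0=x$ and $-\dot u_t\in\partial\vp(u_t)$ for a.e.\ $t$. The maps $S_t$ are nonexpansive. If $\vp(x)<\infty$, then $\vp(u_t)\le\vp(x)$ and $\dot u\in L^2(0,\infty;L^2)$. In our situation $S_t0=0$. Also $S_tH\subseteq H$, because adding constants does not change $\vp$, so that subgradients have mean zero.

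We need Poincar\'e's inequality for $G(u)$, which need not have mean zero when $u$ does.

\begin{lem}\label{lem:poincare}
Let $G:\R\to\R$ be odd and Lipschitz, and nonnegative and convex on $[0,\infty)$. Then $|\mcO|\,\|G(u)\|_p^p\le4K\vp(G(u))$ for all $u\in H$.
\end{lem}

\begin{proof}
Write $G(r)=\gamma(r)r$, where $\gamma\ge0$ is a nondecreasing function of $|r|$. In the standard identity
\[
2(G(a)-G(b))(a-b)=(\gamma(a)+\gamma(b))(a-b)^2+(\gamma(a)-\gamma(b))(a^2-b^2)
\]
the last term is nonnegative. Hence $|G(a)-G(b)|\ge\frac12\gamma(a)|a-b|$. Since $u$ has mean zero, Jensen's inequality gives
\[
\int_\mcO|G(a)-G(u(\zeta))|^p\,d\zeta\ge\frac{\gamma(a)^p}4\int_\mcO|a-u(\zeta)|^p\,d\zeta\ge\frac{|\mcO|}4|G(a)|^p .
\]
Take $a=u(\xi)$, integrate in $\xi$ and use \eqref{eq:K}.
\end{proof}

\begin{lem}\label{lem:decay}
$V(S_tx)\le e^{-\lambda t}V(x)$ for all $x\in H$ and $t\ge0$.
\end{lem}

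\begin{proof}
For $m\in\N$ define $\Psi_m$ and $G_m$ by $\Psi_m(0)=\Psi_m'(0)=G_m(0)=0$ and
\[
\Psi_m''(r)=\alpha^2\cosh\big(\alpha(|r|\wedge m)\big),\qquad G_m'(r)=\tfrac\alpha p\cosh\big(\tfrac\alpha p(|r|\wedge m)\big).
\]
Since $\cosh^p(s/p)\le\cosh s$ by convexity, we have $\alpha^{2-p}|G_m'|^p\le\Psi_m''$. Let $\tau:=1/\sup\Psi_m''$ and $F(r):=r-\tau\Psi_m'(r)$. Then $0\le F'\le1$, and so $|F'|^p+\tau\alpha^{2-p}|G_m'|^p\le1$. This implies the contraction inequality (cf.\ \cite{KS})
\[
\vp(F(u))+\tau\alpha^{2-p}\vp(G_m(u))\le\vp(u),\qquad u\in L^2 .
\]
Indeed, in the nonlocal case apply Jensen's inequality on the interval between $u(\xi)$ and $u(\zeta)$. For $u\in W^{1,p}$ use the chain rule. For $u\in BV$ take smooth $u_j\to u$ in $L^1$ whose total variations converge to that of $u$, and use lower semicontinuity.

Let $u_t=S_tx$ with $V(x)<\infty$. By the definition of the subdifferential and Lemma \ref{lem:poincare}, for a.e.\ $t$,
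\begin{align*}
\frac d{dt}\int_\mcO\Psi_m(u_t)\,d\xi&=\frac{(-\dot u_t,F(u_t)-u_t)}\tau\le\frac{\vp(F(u_t))-\vp(u_t)}\tau\\
&\le-\alpha^{2-p}\vp(G_m(u_t))\le-2\lambda\|G_m(u_t)\|_p^p .
\end{align*}
As $m\to\infty$ we have $\Psi_m(r)\uparrow\cosh(\alpha r)-1$ and $|G_m(r)|\uparrow\sinh(\alpha|r|/p)$. Since $p\le2$, for $s\ge0$,
\[
\sinh^p(s/p)=e^s\Big(\frac{1-e^{-2s/p}}2\Big)^p\ge e^s\Big(\frac{1-e^{-s}}2\Big)^2=\frac{\cosh s-1}2 .
\]
Integration in time and monotone convergence give $V(u_t)+\lambda\int_s^tV(u_r)\,dr\le V(u_s)$ for $0\le s\le t$. Thus $V(u_t)$ is nonincreasing, and $(1+\lambda(t-s))V(u_t)\le V(u_s)$. Iterating gives $V(u_t)\le(1+\lambda t/n)^{-n}V(x)$, and we let $n\to\infty$.
\end{proof}

\subsection{Splitting}
By a \emph{step path} we mean a right-continuous, piecewise constant map $v:[0,\infty)\to U\cap H$ with $v_0=0$ and finitely many jumps on bounded intervals. Let $\Phi_t(x,v)$ be the right-continuous curve that starts at $x\in H$, has the same jumps as $v$, and follows the flow $S$ between jumps. Then
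\begin{equation}\label{eq:contr}
t\mapsto\|\Phi_t(x,v)-\Phi_t(y,v)\|\quad\text{is nonincreasing},
\end{equation}
and
\begin{equation}\label{eq:cocycle}
\Phi_{s+t}(x,v)=\Phi_t\big(\Phi_s(x,v),v_{s+\cdot}-v_s\big).
\end{equation}
The curve $Y_t:=\Phi_t(x,v)-v_t$ is continuous, and locally Lipschitz away from $0$ and the jump times. Since $-\dot Y_t\in\partial\vp(Y_t+v_t)$, for a.e.\ $t$ we have
\begin{equation}\label{eq:vi}
(\dot Y_t,Y_t-z)\le\vp(z+v_t)-\vp(Y_t+v_t)\qquad\text{for all }z\in L^2 .
\end{equation}

\begin{lem}\label{lem:stab}
Let $Y,\tilde Y$ correspond to step paths $v,\tilde v$ and the same $x\in H$. For $T>0$ and $\theta\in(0,1]$,
\[
\sup_{t\le T}\|Y_t-\tilde Y_t\|^2\le2\theta\Big(\|x\|^2+\int_0^T\big(\vp(v_t)+\vp(\tilde v_t)\big)dt\Big)+\frac8\theta\int_0^T\vp(v_t-\tilde v_t)\,dt .
\]
\end{lem}

\begin{proof}
Taking $z=0$ in \eqref{eq:vi} gives
\begin{equation}\label{eq:energy}
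\tfrac12\|Y_t\|^2+\int_0^t\vp(Y_r+v_r)\,dr\le\tfrac12\|x\|^2+\int_0^t\vp(v_r)\,dr .
\end{equation}
By convexity and homogeneity,
\[
\vp(a+b)\le(1+\theta)^{p-1}\vp(a)+(1+\tfrac1\theta)^{p-1}\vp(b)\le(1+\theta)\vp(a)+\tfrac2\theta\vp(b).
\]
Hence \eqref{eq:vi} with $z=\tilde Y_t$ yields
\[
(\dot Y_t,Y_t-\tilde Y_t)\le(1+\theta)\vp(\tilde Y_t+\tilde v_t)-\vp(Y_t+v_t)+\tfrac2\theta\vp(v_t-\tilde v_t).
\]
Add the same inequality with the roles exchanged, integrate, and use \eqref{eq:energy} for both curves.
\end{proof}

From now on $h\in\{1,\frac12,\frac13,\dots\}$ and $w_t^h:=w_{h\lfloor t/h\rfloor}$.

\begin{prop}\label{prop:split}
For $x\in H$ and $t\le T$,
\begin{equation}\label{eq:error}
\E\|\Phi_t(x,w^h)-X_t^x\|^2\le C_T(1+\|x\|^2)h^{1/4},
\end{equation}
where $C_T$ depends only on $T$, $p$, $K$ and $\|B\|_{L_2(H,U)}$. Moreover,
\begin{equation}\label{eq:mean}
2\,\E\int_0^t\vp(X_r^0)\,dr\le t\|B\|_{L_2(H)}^2 .
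\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: Convergence.} Let $Y^h:=\Phi(x,w^h)-w^h$. By \eqref{eq:K},
\[
\E\vp(w_t-w_s)\le K\|B\|_{L_2(H,U)}^p|t-s|^{p/2}.
\]
Thus \eqref{eq:energy} shows that $Y^h\in L^2(\Omega;C([0,T];H))$, and Lemma \ref{lem:stab} with $\theta=h^{1/4}$ gives
\[
\E\sup_{t\le T}\|Y_t^h-Y_t^{h'}\|^2\le C_T(1+\|x\|^2)h^{1/4}\qquad\text{for }h'\le h .
\]
So $Y^h$ converges to a continuous adapted process $Y$. The process $X:=Y+w$ satisfies \eqref{eq:error}, after enlarging $C_T$.

\emph{Step 2: $X$ is the SVI solution.} First let $x\in U\cap H$. Then $\vp$ is finite after each jump, so $Y^h$ is absolutely continuous. Let $Z$ be a test process with $dZ=g\,dt+f\,dW$, as in Appendix \ref{sec:not}. Put $R:=Y^h+w-Z$ and let $C\ge0$. It\^o's formula for the squared norm and \eqref{eq:vi} with $z=Z_r-w_r$ give
\begin{align*}
&\E e^{-Ct}\|R_t\|^2+2\,\E\int_0^te^{-Cr}\vp(Y_r^h+w_r^h)\,dr\le\E\|x-Z_0\|^2\\
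&\qquad+\E\int_0^te^{-Cr}\Big(2\vp(Z_r+w_r^h-w_r)-2(g_r,R_r)+\|f_r-B\|_{L_2}^2\Big)dr .
\end{align*}
The stochastic integral has mean zero because $\E\sup_{r\le T}\|R_r\|^2<\infty$.

Let $h\to0$. On the left we use lower semicontinuity and Fatou's lemma. On the right, $\vp(Z+w^h-w)\to\vp(Z)$ in $L^1([0,T]\times\Omega)$ by \eqref{eq:K}, since $\vp^{1/p}$ is a seminorm. We obtain the same inequality with $X-Z$, $\vp(X)$ and $\vp(Z)$ in place of $R$, $\vp(Y^h+w^h)$ and $\vp(Z+w^h-w)$. It extends to all $x\in H$ by density, \eqref{eq:contr} and Fatou's lemma.

This proves \eqref{eq:svi}. The choice $Z=0$, $C=0$ gives \eqref{eq:reg} and \eqref{eq:mean}. By uniqueness, $X=X^x$.
\end{proof}

In particular, \eqref{eq:contr} gives $\|X_t^x-X_t^y\|\le\|x-y\|$ a.s., so $P_t$ is Feller. Letting $h\to0$ in \eqref{eq:cocycle} with $v=w^h$ and $s\in h\N$ gives $P_{s+t}=P_sP_t$ for rational $s$. By continuity of paths this holds for all $s$.

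\subsection{Coupling}
Set $M:=e^{\lambda/2}|\mcO|$.

\begin{lem}\label{lem:moment}
For all $x\in H$, $t\ge0$ and $h$, we have $\E V(\Phi_t(x,w^h))\le V(x)+M$. The same bound holds for $\E V(X_t^x)$.
\end{lem}

\begin{proof}
For a.e.\ $\xi$ the variable $w_h(\xi)$ is centered Gaussian with variance $h\sum_k|Be_k(\xi)|^2\le h\sigma^2$. By \eqref{eq:alpha}, for $r\in\R$,
\[
\E\cosh\big(\alpha(r+w_h(\xi))\big)\le e^{\alpha^2\sigma^2h/2}\cosh(\alpha r)\le\beta^{-1}\cosh(\alpha r),\qquad\beta:=e^{-\lambda h/2}.
\]
Let $a_k:=\E V(\Phi_{kh}(x,w^h))$. Independence of the increments and Lemma \ref{lem:decay} give
\[
a_{k+1}\le\beta^{-1}\big(\beta^2a_k+|\mcO|\big)-|\mcO|\le\beta a_k+(1-\beta)M .
\]
Hence $a_k\le\max\{V(x),M\}$ for all $k$. Between jumps $V$ does not increase. The bound for $X^x_t$ follows by Fatou's lemma.
\end{proof}

\begin{lem}\label{lem:quiet}
For each $\delta>0$ there are $T\in\N$ and $\eta>0$, depending only on $\delta,p,K,\alpha,\lambda$, such that
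\[
\|\Phi_T(x,v)\|^2\le\delta(1+V(x))
\]
for all $x\in H$ and all step paths with $\sup_{t\le T}\|v_t\|_U\le\eta$.
\end{lem}

\begin{proof}
Write $\Phi_T(x,v)=S_Tx+(Y_T-S_Tx)+v_T$. Apply Lemma \ref{lem:decay} to the first term and Lemma \ref{lem:stab}, with $\tilde v=0$, to the second. This gives
\[
\tfrac13\|\Phi_T(x,v)\|^2\le2\alpha^{-2}\big(e^{-\lambda T}+2\theta\big)V(x)+10KT\eta^p/\theta+\eta^2 .
\]
Choose $T$ large and $\theta$ small, and then $\eta$ small.
\end{proof}

\begin{prop}\label{prop:coupling}
Estimate \eqref{eq:key} holds for all $t\ge0$ and all $x\in H$ with $V(x)<\infty$. The function $\rho$ depends on $\vp$ only through $p$ and $K$.
\end{prop}

\begin{proof}
Given $\delta>0$, take $T$ and $\eta$ from Lemma \ref{lem:quiet}. The events
\[
A_k:=\Big\{\sup_{r\le T}\|w_{kT+r}-w_{kT}\|_U\le\eta\Big\},\qquad k=0,1,\dots,
\]
are independent and have a common probability $q$. We have $q>0$, because a centered Gaussian measure on the separable Banach space $C([0,T];U)$ charges every ball around $0$. Let $N:=\lfloor t/T\rfloor$. For $k<N$ let
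\[
L_k:=A_k\setminus(A_{k+1}\cup\dots\cup A_{N-1})
\]
be the event that the $k$th interval is the last one with small noise. The $L_k$ are disjoint, and none of them occurs with probability $(1-q)^N$.

Write $\hat X^x:=\Phi(x,w^h)$. On $L_k$, by \eqref{eq:contr}, \eqref{eq:cocycle} and Lemma \ref{lem:quiet},
\[
\|\hat X_t^x-\hat X_t^0\|^2\le\|\hat X_{(k+1)T}^x-\hat X_{(k+1)T}^0\|^2\le2\delta\big(2+V(\hat X_{kT}^x)+V(\hat X_{kT}^0)\big).
\]
The event $L_k$ depends only on the increments of $w$ after time $kT$, so it is independent of the right-hand side. If no $L_k$ occurs, we use $\|\hat X_t^x-\hat X_t^0\|\le\|x\|$. Lemma \ref{lem:moment} and $\sum_k\P(L_k)\le1$ now give
\[
\E\|\hat X_t^x-\hat X_t^0\|^2\le2\delta\big(2+2M+V(x)\big)+(1-q)^N\|x\|^2 .
\]
Letting $h\to0$ proves the claim with
\[
\rho(t):=\inf_{\delta>0}\Big(4\delta(1+M)+2\alpha^{-2}(1-q(\delta))^{\lfloor t/T(\delta)\rfloor}\Big),
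\]
which tends to $0$ as $t\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:erg}}

\emph{Step 1: Existence.} Let $\nu_t$ be the law of $X_t^0$. Since $\nu_{t+s}=P_t^*\nu_s$, Proposition \ref{prop:coupling} and Lemma \ref{lem:moment} give
\[
\mcW_2(\nu_{t+s},\nu_t)^2\le\int_H\E\|X_t^x-X_t^0\|^2\,\nu_s(dx)\le(1+M)\rho(t)\qquad\text{for all }s\ge0 .
\]
As $\mcW_2$ is complete, $\nu_t$ converges to a probability measure $\mu$, and
\begin{equation}\label{eq:mix}
\mcW_2(\nu_t,\mu)^2\le(1+M)\rho(t).
\end{equation}
By the Feller property, $P_s^*\mu=\lim_tP_s^*\nu_t=\lim_t\nu_{t+s}=\mu$.

\emph{Step 2: Attraction and uniqueness.} Let $x\in H$ and $y\in H\cap L^\infty$. Then
\[
\E\|X_t^x-X_t^0\|^2\le2\|x-y\|^2+2\rho(t)(1+V(y)).
\]
Letting $t\to\infty$ and then $y\to x$ shows that $\mcW_2(P_t^*\delta_x,\mu)\to0$. If $\nu$ is any invariant probability measure and $F\in C_b(H)$, dominated convergence gives $\int F\,d\nu=\int P_tF\,d\nu\to\int F\,d\mu$. Hence $\nu=\mu$.

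\emph{Step 3: Energy and support.} By lower semicontinuity and \eqref{eq:mean},
\[
\int_H\vp\,d\mu\le\liminf_{t\to\infty}\frac1t\int_0^t\E\vp(X_r^0)\,dr\le\tfrac12\|B\|_{L_2(H)}^2 .
\]
Likewise $\int V\,d\mu\le M$, so $\mu(V\le2M)\ge\frac12$. Given $\delta>0$, take $T$, $A_0$ and $q$ as in the proof of Proposition \ref{prop:coupling}. Lemma \ref{lem:quiet} and \eqref{eq:error} show that $\|X_T^x\|^2\le\delta(1+V(x))$ a.s.\ on $A_0$. By invariance,
\[
\mu\big(\{z:\|z\|^2\le\delta(1+2M)\}\big)\ge q\,\mu(V\le2M)>0 .
\]
Since $\delta$ is arbitrary, $0\in\supp\mu$.\qed

\section{Convergence of solutions under rescaling}\label{sec:sol}

Let $p\in[1,2)$, and let $\mcO$, $B$, $\vp$, $S_t$, $\Phi$ and $X$ be as in the local case. For a kernel $J$ as in the nonlocal case and $\ve\in(0,1]$, set
\[
J^\ve(z):=\frac{C_{J,p}}{\ve^{p+d}}J\Big(\frac z\ve\Big),\qquad C_{J,p}^{-1}:=\frac12\int_{\R^d}J(z)|z_d|^p\,dz .
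\]
A superscript $\ve$ marks the objects that belong to the nonlocal equation with kernel $J^\ve$.

\begin{thm}\label{thm:sol}
For all $x\in H$ and $t\ge0$, we have $\E\|X_t^{\ve,x}-X_t^x\|^2\to0$ as $\ve\to0$.
\end{thm}

The facts about the energies in the next lemma are known \cite{BBM,B02,P,AMRT}. We include their short proofs on convex domains. The mollification argument in (iii) is credited to E.~Stein in \cite{B02}.

\begin{lem}\label{lem:bbm}
\begin{itemize}
\item[(i)] $\vp^\ve\le\vp$ on $L^2$.
\item[(ii)] The bounds \eqref{eq:K} hold for $\vp^\ve$ with $U=H^1$ and with $K$ independent of $\ve$.
\item[(iii)] If $u^\ve\rightharpoonup u$ in $L^2$ along a sequence $\ve\to0$, then $\vp(u)\le\liminf\vp^\ve(u^\ve)$.
\end{itemize}
\end{lem}

\begin{proof}
We have
\begin{equation}\label{eq:quot}
\vp^\ve(u)=\frac{C_{J,p}}{2p}\int_{\R^d}J(z)\int_{\mcO\cap(\mcO-\ve z)}\Big|\frac{u(\xi+\ve z)-u(\xi)}\ve\Big|^p\,d\xi\,dz ,
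\end{equation}
and, since $J$ is radial, $\frac12C_{J,p}\int J(z)|a\cdot z|^p\,dz=|a|^p$ for $a\in\R^d$.

(i) For smooth $u$ the difference quotient equals $\int_0^1\nabla u(\xi+s\ve z)\cdot z\,ds$, and the segment lies in $\mcO$. So the inner integral is at most $\int_\mcO|\nabla u\cdot z|^p\,d\xi$. The general case follows by smooth approximation.

(ii) The second bound follows from (i). For the first, choose $r>0$ with $J(z)\ge J(0)/2$ for $|z|\le r$, and let $N:=\lceil\diam(\mcO)/(r\ve)\rceil$. For $\xi,\zeta\in\mcO$ put $\xi_j:=\xi+\frac jN(\zeta-\xi)\in\mcO$. Then
\[
|u(\xi)-u(\zeta)|^p\le N^{p-1}\sum_{j=0}^{N-1}|u(\xi_{j+1})-u(\xi_j)|^p,\qquad|\xi_{j+1}-\xi_j|\le r\ve .
\]
Each map $(\xi,\zeta)\mapsto(\xi_j,\xi_{j+1})$ is linear with determinant $N^{-d}$. Therefore
\[
\int_\mcO\int_\mcO|u(\xi)-u(\zeta)|^p\,d\xi\,d\zeta\le\frac{4p\,(N\ve)^{p+d}}{C_{J,p}J(0)}\,\vp^\ve(u),
\]
and $N\ve\le1+\diam(\mcO)/r$.

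(iii) Extend all functions by zero. Let $\chi_\delta$ be a standard mollifier of radius $\delta$, and let $\mcO_\delta$ be the set of points of $\mcO$ at distance more than $2\delta$ from $\partial\mcO$. In \eqref{eq:quot}, replace $u$ by $\chi_\delta*u^\ve$ and the inner domain by $\mcO_\delta$. For small $\ve$ the resulting expression is at most $\vp^\ve(u^\ve)$, by Jensen's inequality. The functions $\chi_\delta*u^\ve$ are bounded in $C^2$, and their gradients converge pointwise to $\nabla(\chi_\delta*u)$. By Taylor's formula the expression thus tends to $\frac1p\int_{\mcO_\delta}|\nabla(\chi_\delta*u)|^p\,d\xi$. Now let $\delta\to0$ and use lower semicontinuity.
\end{proof}

The estimates of Section \ref{sec:erg} use $U$ only through \eqref{eq:K}, $\|\cdot\|\le\|\cdot\|_U$ and $B\in L_2(H,U)$. The splitting scheme and its limit do not depend on $U$. By (ii) we may therefore take $U=H^1$ and one constant $K$ for $\vp$ and all $\vp^\ve$. Consequently, \emph{\eqref{eq:error} and \eqref{eq:mix} hold for the local equation and for all $\ve\in(0,1]$ with the same $C_T$, $M$ and $\rho$.}

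\begin{proof}[Proof of Theorem \ref{thm:sol}]
By (i) and (iii), $\vp^\ve\to\vp$ in the sense of Mosco. For convex, lower semicontinuous, densely defined functionals on a Hilbert space, Mosco convergence implies that $S_t^\ve y\to S_ty$ for all $y$ and $t\ge0$. This is the theorem of Attouch and Brezis--Pazy \cite{A,BP}; see also \cite{Ba}.

Fix $h$. The scheme takes finitely many steps up to time $t$, and the maps $S^\ve_s$ are nonexpansive. Hence $\Phi_t^\ve(x,w^h)\to\Phi_t(x,w^h)$ for every path. The norms of these vectors are at most $\|x\|+\sum_{1\le k\le t/h}\|w_{kh}-w_{(k-1)h}\|$, so the convergence also holds in $L^2(\Omega;H)$. By \eqref{eq:error},
\[
\limsup_{\ve\to0}\E\|X_t^{\ve,x}-X_t^x\|^2\le4C_t(1+\|x\|^2)h^{1/4}.
\]
Let $h\to0$.
\end{proof}

\section{Convergence of invariant measures under rescaling}\label{sec:meas}

We keep the setting of Section \ref{sec:sol}. Let $\mu^\ve$ and $\mu$ be the invariant measures given by Theorem \ref{thm:erg}. The following theorem contains \cite[Theorem 5.1]{GT}.

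\begin{thm}\label{thm:meas}
For every $p\in[1,2)$ we have $\mcW_2(\mu^\ve,\mu)\to0$ as $\ve\to0$. In particular, $\int F\,d\mu^\ve\to\int F\,d\mu$ for every bounded continuous function $F$ on $L^p_{\mathrm{av}}(\mcO)$.
\end{thm}

\begin{proof}
Since \eqref{eq:mix} is uniform in $\ve$, for every $t$,
\[
\mcW_2(\mu^\ve,\mu)\le2\sqrt{(1+M)\rho(t)}+\big(\E\|X_t^{\ve,0}-X_t^0\|^2\big)^{1/2}.
\]
Let $\ve\to0$, using Theorem \ref{thm:sol}, and then $t\to\infty$. The last assertion follows because $H$ embeds continuously into $L^p_{\mathrm{av}}(\mcO)$.
\end{proof}

\appendix

\section{Notation}\label{sec:not}

Function spaces are taken over $\mcO$, and the subscript $\mathrm{av}$ indicates mean zero. The norm of $L^m$ is $\|\cdot\|_m$. The norm and inner product of $L^2$ are $\|\cdot\|$ and $(\cdot,\cdot)$. The symbol $L_2$ denotes Hilbert--Schmidt operators. Mosco convergence $\vp^\ve\to\vp$ means that Lemma \ref{lem:bbm}(iii) holds and that every $u$ is a strong limit of some $u^\ve$ with $\limsup\vp^\ve(u^\ve)\le\vp(u)$.

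For probability measures on $H$ with finite second moments, $\mcW_2(\nu,\nu')^2$ is the infimum of $\E\|Z-Z'\|^2$ over all couplings $(Z,Z')$ of $\nu$ and $\nu'$. This metric is complete, and convergence in it implies weak$^*$ convergence, that is, convergence against $C_b(H)$. We write $P_t^*$ for the action of $P_t$ on measures. The set $\mcT(\mu)$ consists of those $x\in H$ for which $\frac1T\int_0^TP_t^*\delta_x\,dt\to\mu$ weakly$^*$ as $T\to\infty$.

Finally we recall \cite[Definition 2.1]{GT16} for additive noise. A \emph{test process} is a process $Z\in L^2([0,T]\times\Omega;U)$ of the form
\[
Z_t=Z_0+\int_0^tg_r\,dr+\int_0^tf_r\,dW_r .
\]
Here $Z_0\in L^2(\Omega,\mathcal F_0;L^2)$, and $g$, $f$ are progressively measurable and square integrable, with values in $L^2$ and $L_2(H,L^2)$ respectively. A progressively measurable $X\in L^2([0,T]\times\Omega;L^2)$ is an \emph{SVI solution} of \eqref{eq:spde} if, for some $C>0$,
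\begin{equation}\label{eq:reg}
\operatorname*{ess\,sup}_{t\le T}\E\|X_t\|^2+\E\int_0^T\vp(X_r)\,dr\le C(1+\|x\|^2)
\end{equation}
and, for every test process and a.e.\ $t\le T$,
\begin{equation}\label{eq:svi}
\begin{aligned}
&\E e^{-Ct}\|X_t-Z_t\|^2+2\,\E\int_0^te^{-Cr}\vp(X_r)\,dr\le\E\|x-Z_0\|^2\\
&\qquad+2\,\E\int_0^te^{-Cr}\Big(\vp(Z_r)-(g_r,X_r-Z_r)+\|f_r-B\|_{L_2}^2\Big)dr .
\end{aligned}
\end{equation}

\begin{thebibliography}{99}

\bibitem{AMRT} F.~Andreu-Vaillo, J.~M.~Maz\'on, J.~D.~Rossi, J.~J.~Toledo-Melero, \emph{Nonlocal diffusion problems}, Math. Surveys Monogr. 165, Amer. Math. Soc., 2010.

\bibitem{A} H.~Attouch, \emph{Variational convergence for functions and operators}, Pitman, 1984.

\bibitem{Ba} M.~Ba\v{c}\'ak, \emph{Convergence of nonlinear semigroups under nonpositive curvature}, Trans. Amer. Math. Soc. 367 (2015), 3929--3953.

\bibitem{BDPR} V.~Barbu, G.~Da~Prato, M.~R\"ockner, \emph{Stochastic nonlinear diffusion equations with singular diffusivity}, SIAM J. Math. Anal. 41 (2009), 1106--1120.

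\bibitem{BT} G.~Barrera, J.~M.~T\"olle, \emph{Mixing times for the stochastic $p$-Laplace equation}, arXiv:2602.00853 (2026).

\bibitem{BGR} A.~Bensoussan, R.~Glowinski, A.~R\u{a}\c{s}canu, \emph{Approximation of some stochastic differential equations by the splitting up method}, Appl. Math. Optim. 25 (1992), 81--106.

\bibitem{BBM} J.~Bourgain, H.~Brezis, P.~Mironescu, \emph{Another look at Sobolev spaces}, in: Optimal control and partial differential equations, IOS Press, 2001, 439--455.

\bibitem{B73} H.~Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{B02} H.~Brezis, \emph{How to recognize constant functions. Connections with Sobolev spaces}, Russian Math. Surveys 57 (2002), 693--708.

\bibitem{BP} H.~Brezis, A.~Pazy, \emph{Convergence and approximation of semigroups of nonlinear operators in Banach spaces}, J. Funct. Anal. 9 (1972), 63--74.

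\bibitem{DPZ} G.~Da~Prato, J.~Zabczyk, \emph{Ergodicity for infinite dimensional systems}, Cambridge Univ. Press, 1996.

\bibitem{DV} A.~Debussche, J.~Vovelle, \emph{Invariant measure of scalar first-order conservation laws with stochastic forcing}, Probab. Theory Related Fields 163 (2015), 575--611.

\bibitem{DS} N.~Dirr, P.~E.~Souganidis, \emph{Large-time behavior for viscous and nonviscous Hamilton--Jacobi equations forced by additive noise}, SIAM J. Math. Anal. 37 (2005), 777--796.

\bibitem{ESR} A.~Es-Sarhir, M.-K.~von Renesse, \emph{Ergodicity of stochastic curve shortening flow in the plane}, SIAM J. Math. Anal. 44 (2012), 224--244.

\bibitem{GT14} B.~Gess, J.~M.~T\"olle, \emph{Multi-valued, singular stochastic evolution inclusions}, J. Math. Pures Appl. 101 (2014), 789--827.

\bibitem{GT16} B.~Gess, J.~M.~T\"olle, \emph{Stability of solutions to stochastic partial differential equations}, J. Differential Equations 260 (2016), 4973--5025; arXiv:1506.01230.

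\bibitem{GT} B.~Gess, J.~M.~T\"olle, \emph{Ergodicity and local limits for stochastic local and nonlocal $p$-Laplace equations}, SIAM J. Math. Anal. 48 (2016), 4094--4125; arXiv:1507.04545.

\bibitem{KS} N.~Kajino, R.~Shimizu, \emph{Contraction properties and differentiability of $p$-energy forms with applications to nonlinear potential theory on self-similar sets}, preprint (2024).

\bibitem{KPS} T.~Komorowski, S.~Peszat, T.~Szarek, \emph{On ergodicity of some Markov processes}, Ann. Probab. 38 (2010), 1401--1443.

\bibitem{LT} W.~Liu, J.~M.~T\"olle, \emph{Existence and uniqueness of invariant measures for stochastic evolution equations with weakly dissipative drifts}, Electron. Commun. Probab. 16 (2011), 447--457.

\bibitem{MT} S.~P.~Meyn, R.~L.~Tweedie, \emph{Markov chains and stochastic stability}, Springer, 1993.

\bibitem{P} A.~C.~Ponce, \emph{An estimate in the spirit of Poincar\'e's inequality}, J. Eur. Math. Soc. 6 (2004), 1--15.

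\bibitem{R} A.~R\u{a}\c{s}canu, \emph{Deterministic and stochastic differential equations in Hilbert spaces involving multivalued maximal monotone operators}, Panamer. Math. J. 6 (1996), 83--119.

\bibitem{SST} F.~Seib, W.~Stannat, J.~M.~T\"olle, \emph{Stability and moment estimates for the stochastic singular $\Phi$-Laplace equation}, J. Differential Equations 377 (2023), 663--693.

\end{thebibliography}

\end{document}
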